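\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{definition}{Definition}[section]
\newtheorem{lem}[definition]{Lemma}
\newtheorem{cor}[definition]{Corollary}
\newtheorem{fact}[definition]{Fact}
\newtheorem{rem}[definition]{Remark}
\newtheorem{thm}{Theorem}

\newcommand{\ulm}{\mathfrak{u}}
\newcommand{\br}{\overline}
\newcommand{\eq}{\,\dot=\,}
\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Ulm submodules of pure injective modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rothmaler proved that, over any ring, the first Ulm submodule of a pure
injective module is pure injective and has Ulm length $0$. Both assertions are
obtained here at once, by solving a single system of linear equations. The
solution also exhibits the first Ulm submodule as the sum of the images of an
injective hull of the ring. It follows that this submodule is injective for
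all pure injective left modules exactly when the ring is left semihereditary.
\end{abstract}

In \cite{R}, Rothmaler carried Ulm subgroups over from abelian groups to
modules over an arbitrary ring $R$. He calls a unary positive primitive
(\texttt{pp}) formula \texttt{high} if all elements of all injective modules
satisfy it, and he defines the first Ulm submodule $\ulm(M)$ to consist of
the elements of $M$ that satisfy all high formulas. The witnesses for these
formulas need not lie in $\ulm(M)$, so $\ulm(\ulm(M))$ can be smaller than
$\ulm(M)$. His main result on Ulm submodules, \cite[Thm.\,3]{R}, extends a
classical property of algebraically compact groups.\\

\noindent\textbf{Theorem \ref{main}.}
\emph{If $N$ is pure injective, then $\ulm(N)$ is pure injective and
$\ulm(\ulm(N))=\ulm(N)$. In particular, $N$ has Ulm length at most $1$.}\\

The only earlier proof we know of is the original one. It first develops a
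calculus of relativized formulas, \cite[\S6.3]{R}: the quantifiers of a pp
formula are restricted to a high formula, and one checks how this interacts
with conjunction and that it preserves highness. It then runs two compactness
arguments on two different types, one for each assertion, \cite[\S6.4]{R}.

The proof in \S\ref{proof} needs no relativized formulas and uses compactness
once. Let $E$ be an injective module containing $R$. Instead of asking that
an unknown satisfy high formulas, with witnesses that do so in turn, we ask
that it be the image of $1$ under a homomorphism $E\to N$. This request is
just a set of linear equations, and the image of $E$ supplies all the witnesses
at once. Beyond the definitions, the proof uses only the existence of $E$.

The same argument describes $\ulm(N)$ without formulas, Cor.\,\ref{trace}.
This answers the question in \cite[\S6.2]{R} about the rings whose pure
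injectives of Ulm length $0$ are injective, and it extends the decomposition
obtained there over RD domains.\\

\noindent\textbf{Corollary \ref{semi}.}
\emph{$R$ is left semihereditary if and only if $\ulm(N)$ is injective for
every pure injective $N$, if and only if every pure injective module of Ulm
length $0$ is injective.}\\

For completeness, \S\ref{languages} adapts the argument to the variant of the
theorem for arbitrary languages, \cite[Thm.\,4]{R}.

The ingredients have precedents. That $1\in E$ tests highness is
\cite[Rem.\,2.3(2)]{R}; its short proof is repeated below. Producing a map into
a pure injective by solving the diagram of the domain is a standard device,
see \cite{W} and \cite[Ch.\,4]{P}, and it appears in \cite[\S6.6]{R} as a way
to construct a retraction. Images of injectives were studied over commutative
domains by Matlis \cite{Mat}. Over arbitrary rings they underlie the cotorsion
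functor of Martsinkovsky and Russell \cite{MR}, and Cor.\,\ref{trace} should
be compared with their result that the cotorsion of a character module is
the character module of the injective torsion. Our contribution is to use the
diagram of $E$ in place of the relativized types.

\section{Preliminaries}\label{prelim}

\noindent\textbf{Modules} are unitary left modules over an associative ring
$R$ with $1$. We fix an injective module $E\supseteq{_RR}$.

\smallskip\noindent\textbf{Formulas.} A unary pp formula $\phi(x)$ arises
from a finite homogeneous system of linear equations by existentially
quantifying all unknowns other than $x$. It defines a subgroup $\phi(M)$ of
each module $M$. Homomorphisms send solutions to solutions, so they preserve
pp formulas. The formula $\phi$ is \texttt{high} if $\phi(Q)=Q$ for every
injective $Q$. (One may say `absolutely pure' for `injective', since such a
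module is pure in its injective hull.)

\smallskip\noindent\textbf{Ulm submodules.} Put
$\ulm(M)=\bigcap\{\phi(M):\phi\text{ high}\}$. This is a submodule, because
$\phi(rx)$ is high whenever $\phi(x)$ is. Every homomorphism $M\to M'$ sends
$\ulm(M)$ into $\ulm(M')$, and $\ulm(Q)=Q$ for injective $Q$. The \texttt{Ulm
length} of $M$ is the ordinal at which iteration of $\ulm$ becomes stationary.
Thus length $0$ means $\ulm(M)=M$, and length at most $1$ means
$\ulm(\ulm(M))=\ulm(M)$.

\smallskip\noindent\textbf{Pure injectivity} is used in its usual equational
form (algebraic compactness, \cite{W}). That is, $N$ is pure injective if a
system of linear equations with constants in $N$, in any number of unknowns,
has a solution in $N$ whenever each of its finite subsystems does.

\section{Pure injective modules}

\subsection{The theorem}\label{proof}

\begin{lem}\label{E}
\begin{enumerate}[\rm (1)]
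\item The image of any homomorphism $f\colon E\to M$ lies in $\ulm(\ulm(M))$.
\item A unary pp formula satisfied by $1$ in $E$ is high.
\end{enumerate}
\end{lem}

\begin{proof}
(1). Since $E=\ulm(E)$, we have $f(E)\subseteq\ulm(M)$. Now apply this once
more, to $f\colon E\to\ulm(M)$.

(2). If $Q$ is injective and $b\in Q$, the map $R\to Q$ with $1\mapsto b$
extends to $E$. So $b$ satisfies the formula in $Q$.
\end{proof}

\begin{thm}[Rothmaler]\label{main}
Let $N$ be a pure injective module over any ring. Then $U=\ulm(N)$ is pure
injective and $\ulm(U)=U$. In particular, $N$ has Ulm length at most $1$.
\end{thm}

\begin{proof}
Let $S$ be a system of linear equations in unknowns $x_i$ $(i\in I)$, with
constants in $U$, that is finitely solvable in $U$. We show that \emph{$S$ has a
solution in $\ulm(U)$.} This makes $U$ pure injective and, applied to the
single equation $x\eq a$ with $a\in U$, gives $U=\ulm(U)$.

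For each $i$, write $x_{i,1}$ for $x_i$ and take new unknowns $x_{i,e}$ for the
remaining $e\in E$. Let $D_i$ be the system
\[
x_{i,d+e}\eq x_{i,d}+x_{i,e},\qquad x_{i,re}\eq r\,x_{i,e}
\qquad(d,e\in E,\ r\in R).
\]
A solution of $D_i$ in $N$ is a homomorphism $E\to N$, so its values lie in
$\ulm(U)$ by Lemma \ref{E}(1). It therefore suffices to solve
$S\cup\bigcup_iD_i$ in $N$. As $N$ is pure injective, we need only solve each
finite subsystem $S'\cup\bigcup_iD_i'$, where $S'\subseteq S$ and
$D_i'\subseteq D_i$.

Choose $a_i\in U$ $(i\in I)$ solving $S'$. Quantifying all unknowns of $D_i'$
other than $x_i$ gives a pp formula $\phi_i(x_i)$. It holds of $1$ in $E$,
as witnessed by $x_{i,e}=e$, so it is high by Lemma \ref{E}(2). Hence
$a_i\in\phi_i(N)$, that is, $D_i'$ has a solution in $N$ with $x_i=a_i$.
The new unknowns of $D_i'$ occur neither in $S'$ nor in any other $D_j'$, so
these solutions together solve $S'\cup\bigcup_iD_i'$.
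\end{proof}

\subsection{When the first Ulm submodule is injective}\label{cons}

\begin{cor}\label{trace}
If $N$ is pure injective, then $\ulm(N)=\{f(1):f\in\Hom(E,N)\}$. Hence
$\ulm(N)$ is an epimorphic image of a direct sum of copies of $E$.
\end{cor}

\begin{proof}
For $a\in\ulm(N)$ and $S=\{x\eq a\}$, the solution found above is a
homomorphism $f\colon E\to N$ with $f(1)=a$. Conversely, all images of $E$ lie
in $\ulm(N)$ by Lemma \ref{E}(1).
\end{proof}

The next corollary draws on the following published results.

\begin{fact}\label{facts}
\begin{enumerate}[\rm (1)]
\item \cite{Mad}, \cite{Meg}. Direct sums and pure submodules of absolutely
pure modules are absolutely pure.
\item \cite{Meg}. $R$ is left semihereditary if and only if epimorphic images
of absolutely pure modules are absolutely pure.
\item \cite{Sab}. Every module is an elementary, hence pure, submodule of a
pure injective module.
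\end{enumerate}
\end{fact}

\begin{cor}\label{semi}
For any ring $R$, these conditions are equivalent.
\begin{enumerate}[\rm (i)]
\item $R$ is left semihereditary.
\item $\ulm(N)$ is injective for every pure injective $N$.
\item Every pure injective module of Ulm length $0$ is injective.
\end{enumerate}
When they hold, $\ulm(N)$ is the largest injective submodule of the pure
injective $N$, and $N=\ulm(N)\oplus N'$ with $\ulm(N')=0$.
\end{cor}

\begin{proof}
(i)$\implies$(ii). By Cor.\,\ref{trace} and Fact \ref{facts}(1) and (2),
$\ulm(N)$ is absolutely pure. It is also pure injective, so it splits off
its injective hull.

(ii)$\implies$(iii) is immediate.

(iii)$\implies$(i). An epimorphic image $M$ of an absolutely pure module
satisfies $\forall x\,\phi(x)$ for every high $\phi$. So does a pure injective
elementary extension of $M$, which is then injective by (iii). Being pure in
it, $M$ is absolutely pure, and Fact \ref{facts}(2) applies.

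Finally, an injective $Q\subseteq N$ satisfies $Q=\ulm(Q)\subseteq\ulm(N)$,
and a complement $N'$ of $\ulm(N)$ satisfies
$\ulm(N')\subseteq N'\cap\ulm(N)=0$.
\end{proof}

\begin{rem}
Over an RD domain, the absolutely pure modules are the divisible ones,
\cite[Prop.\,2.4.16]{P}, and these are closed under epimorphic images. So the
corollary contains the decomposition over RD domains from \cite[\S6.4]{R}.
For a related characterization of semihereditary rings, by the quotients of
their injective hull, see Couchot \cite{C}.
\end{rem}

\subsection{Other languages}\label{languages}

In an arbitrary language there is no module $E$ at hand, and its diagram has
to be replaced by a tree of witnesses. Relativization now belongs to the
hypothesis, so all that is saved here is the second use of compactness.

Let $\Gamma$ be a set of unary pp formulas of a language $L$, each written as
$\gamma=\exists\br y\,\psi(x,\br y)$ with $\psi$ a conjunction of atomic
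formulas. Put $\ulm(M)=\bigcap_{\gamma\in\Gamma}\gamma(M)$ and
\[
\gamma^\delta=\exists\br y\,\Big(\psi(x,\br y)\wedge\delta(x)\wedge
\bigwedge\nolimits_j\delta(y_j)\Big).
\]
A structure is \texttt{atomic compact} if every set of atomic formulas with
parameters from it that is finitely satisfiable in it is satisfiable in it.

\begin{thm}[Rothmaler]
Suppose that, up to equivalence, $\Gamma$ contains $\gamma\wedge\delta$ and
$\gamma^\delta$ for all $\gamma,\delta\in\Gamma$, and that $\ulm(M)$ is always
a substructure of $M$. If $N$ is atomic compact, then so is $U=\ulm(N)$, and
$\ulm(U)=U$.
\end{thm}

\begin{proof}
We may assume $\Gamma\neq\emptyset$. As before, it suffices to satisfy in
$\ulm(U)$ any set $S$ of atomic formulas over $U$ that is finitely satisfiable
in $U$. Give the variables of $S$ level $0$. Recursively, for each variable
$z$ of level $n$ and each $\gamma=\exists\br y\,\psi(x,\br y)\in\Gamma$, take
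new variables $\br y_{z,\gamma}$ of level $n+1$, called children of $z$, and
attach to $z$ the \emph{block} $\psi(z,\br y_{z,\gamma})$. In a solution in $N$
of $S$ and all blocks, every variable takes its value in $U$. Its children do
too, so that value lies in $\ulm(U)$. It remains to check finite
satisfiability in $N$.

Let $B$ be a finite set of blocks. Enlarge it so that each variable of positive
level occurring in $B$ was introduced by a block of $B$. By downward induction
on the level of $z$, we find $\gamma_z\in\Gamma$ such that every value for $z$
in $\gamma_z(N)$ extends to a solution of the blocks of $B$ attached to $z$ and
its descendants. If no block of $B$ is attached to $z$, any $\gamma_z$ will
do. Otherwise, for each block $\psi(z,\br y_{z,\gamma})\in B$, choose
$\delta\in\Gamma$ implying $\gamma_y$ for all entries $y$ of
$\br y_{z,\gamma}$, and let $\gamma_z$ be the conjunction of the resulting
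formulas $\gamma^\delta$. Elements of $U$ satisfy every $\gamma_z$ in $N$, so a
solution in $U$ of a finite part of $S$ extends to a solution of $B$ in $N$.
\end{proof}

\end{document}
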